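\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Linear Growth for\\ Multi-Particle Diffusion Limited Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-particle diffusion limited aggregation, particles of density $\mu$ perform a simple exclusion process on $\Z^d$ and freeze when they try to jump onto an aggregate grown from the origin. Sidoravicius and Stauffer proved that, for $d\geq2$ and $\mu$ close to $1$, with positive probability the aggregate encloses a ball of radius $ct$ at every time $t$. We give a short, elementary proof of this theorem.

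The proof has two ingredients. First, the aggregate cannot push a vacancy at positive speed, whatever the surrounding configuration. Second, this turns the growth estimate into a deterministic minimization problem. No results on first passage percolation are needed, and the dynamics is examined at one scale only.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns an aggregation model that goes back to Rosenstock and Marquardt~\cite{RM} and Voss~\cite{Voss}. Its phase of linear growth was established by Sidoravicius and Stauffer~\cite{SS} through a long multi-scale analysis of an auxiliary competition process. Our purpose is to prove their theorem directly.

{\bf Multi-particle diffusion limited aggregation (MDLA).}
At time $0$ the aggregate is the origin of $\Z^d$, and every other vertex independently holds one particle with probability $\mu\in(0,1)$. A particle outside the aggregate attempts to jump to each of its $2d$ neighbors at rate $1$. The jump takes place only if the target is empty. If the target belongs to the aggregate, the particle stays where it is forever, and its vertex joins the aggregate.

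Write $\A_t$ for the aggregate at time $t$, and $\bar\A_t$ for the union of $\A_t$ with the finite components of its complement. Let $\|\cdot\|$ be the $\ell_\infty$ norm and $B(x,r)=\{y\in\Z^d\colon\|y-x\|\le r\}$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\epsilon\in(0,1)$. There are $\mu_0\in(0,1)$ and $c_1>0$, depending only on $d$ and $\epsilon$, such that for every $\mu>\mu_0$,
$$
\PR\left(\bar\A_t\supset B(0,c_1t)\text{ for all }t\geq0\right)>1-\epsilon.
$$
\end{theorem}

\begin{remark}
This contains the main theorem of~\cite{SS}, Theorem~1.1 there, which asserts that the probability is positive. That paper also proves strong survival for its competition process at every speed ratio $\lambda<1$. We neither use nor reprove that result.
\end{remark}

The obstacle to growth is that the vacancies met by the aggregate, called \emph{holes}, could be pushed ahead of it and pile up. In~\cite{SS} the holes are confined, by a delicate coupling, to a process that is only slightly slower than the aggregate. To obtain and exploit this small advantage, that proof uses the van den Berg--Kesten strict inequality, the shape theorem with Kesten's fluctuation bounds, and a refinement of the H\"aggstr\"om--Pemantle encapsulation procedure, which is run at every scale.

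Our first observation is that a hole in fact has speed \emph{zero}. If $3^d$ particles are available near a hole that is close to the aggregate, they have a fixed chance of walling it in for good. If they are not available, the aggregate changes only a bounded number of times near the hole, which therefore moves like a reversible random walk.

Our second observation is that there is no need to follow the aggregate around its obstacles. Let $\sigma(x)$ be the first time at which the aggregate or a hole reaches $x$. Given a target $w$, we minimize $\sigma(x)$ plus a suitably weighted distance from $x$ to $w$. The process must have arrived at the minimizer quickly, too quickly for holes to keep up. So the aggregate can advance from there toward $w$, and this contradicts minimality unless $w$ is already close.

Apart from basic facts about Poisson processes, the only result we quote is the Varopoulos--Carne bound for symmetric Markov chains.

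{\bf Historical remarks and related works.}
For the variant of MDLA with independent random walks, the one-dimensional model was analyzed below, above and at the critical density in~\cite{KS}, \cite{Sly} and~\cite{ENS}, respectively. Sly~\cite{Sly} also obtained linear growth of the diameter of that variant in higher dimensions when the density is large enough. This does not give an enclosed ball.

From~\cite{SS} we take the construction in which holes are discovered one at a time, and the principle that the aggregate wins because holes are slower. The work closest to ours in method is that of Dauvergne and Sly~\cite[Section~2]{DS}, on the spread of infections. They showed that the competition process of~\cite{SS} can be analyzed deterministically when one type is much slower than the other. Their argument is an encapsulation theorem proved by induction over scales, which the minimization replaces here. Our Lemma~\ref{lem:sparse} plays the role of their distance estimates. The exposed vertices defined below are similar in spirit to the boxes of positive feedback of Finn and Stauffer~\cite{FS}. The decomposition of a sparse random set in Section~\ref{sec:multiscale} is standard: it goes back to G\'acs~\cite{Gacs}, we follow the counting argument of~\cite{DRS}, and it is also used in~\cite{DS}. Minimizing a function plus a distance is a device familiar from Ekeland's variational principle~\cite{Ekeland}. To our knowledge, Proposition~\ref{pro:slow} and the use of this device for MDLA are new.

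{\bf Structure of the paper.}
Section~\ref{sec:prelim} constructs the process and records two standard estimates. Section~\ref{sec:hole} shows that holes have speed zero. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries on the graphical construction}\label{sec:prelim}

Fix $d\geq2$ and put $p=1-\mu$. Edges, paths and connectedness refer to the nearest-neighbor lattice. An edge is \emph{inside} a set if both its endpoints belong to the set. A \emph{cube} is a set $Q=B(x,r)$ with $r$ a positive integer, and its boundary is $\partial Q=\{y\colon\|y-x\|=r\}$.

Give each unoriented edge an independent Poisson clock of rate $1$. A \emph{$T$-chain} is a self-avoiding path whose edges ring in order during $[0,T]$; that is, one can choose a ring of each edge so that the times increase along the path. The expected number of $T$-chains with $n$ edges and a given first vertex, or a given last vertex, is at most
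\begin{equation}\label{eq:chain}
\frac{(2dT)^n}{n!}\le e^{-n}\qquad\text{for } n\geq15dT.
\end{equation}

Regard each empty vertex as holding a vacancy. When an edge with no endpoint in the aggregate rings, exchange the contents of its endpoints. When an edge between the aggregate and a particle rings, add the vertex of that particle to the aggregate. These are the transition rates of MDLA.

A vacancy becomes a \emph{hole} the first time an edge between it and the aggregate rings. We reserve the word hole for these discovered vacancies. A vertex is \emph{blank} if it is not in the aggregate and does not hold a hole. Initially all vertices but the origin are blank, and the ring of an edge acts as follows.
\begin{enumerate}[label=(R\arabic*)]
\item If neither endpoint is in the aggregate, their states are exchanged.
\item If one endpoint is in the aggregate and the other is blank, the latter is \emph{inspected}. It either joins the aggregate (a success) or acquires a hole (a failure).
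\item Otherwise nothing happens.
\end{enumerate}

Let $\sigma(x)\in[0,\infty]$ be the first time at which $x$ is not blank. If $x\neq0$ and $\sigma(x)<\infty$, then at time $\sigma(x)$ an edge rings between $x$ and a neighbor $y$ with $\sigma(y)<\sigma(x)$. By~\eqref{eq:chain}, almost surely this step cannot be iterated forever. Hence
\begin{equation}\label{eq:path}
\text{if $\sigma(x)<\infty$, there is a path from $0$ to $x$ along which $\sigma$ strictly increases.}
\end{equation}
This path is a $\sigma(x)$-chain, so only finitely many inspections take place in finite time.

Each inspection examines a particle or vacancy that has not been examined before, and its initial position is determined by the clocks and the earlier outcomes. Given the clocks, successive inspections therefore fail independently with probability $p$. So, as in~\cite[Section~6.2]{SS}, we obtain the same law by giving each vertex an independent sequence of coins with failure probability $p$, and using its $j$th coin to decide the $j$th inspection at that vertex. We work with this construction from now on. A vertex is a \emph{seed} if its first coin shows failure. No inspection ever fails at any other vertex, since the first one adds it to the aggregate.

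The \emph{seedless process} follows (R1)--(R3) with every inspection successful, so it creates no new holes. It may start from any configuration with finitely many non-blank vertices. The seedless process \emph{in a cube $Q$} uses only the clocks inside $Q$.

\begin{lemma}\label{lem:local}
Suppose that two evolutions under {\rm(R1)--(R3)} agree on a cube $Q$ at time $0$, use the same clocks inside $Q$, and have no failed inspection in $Q$. Then they agree at $y\in Q$ throughout $[0,T]$, unless a $T$-chain inside $Q$ leads from $\partial Q$ to $y$. This remains true if one hole carries a tag.
\end{lemma}
\begin{proof}
If they first differ at $y\in Q\setminus\partial Q$ at time $t$, then an edge $\{y',y\}$ rings at time $t$, and they differed at $y'$ before. Repeat with $y'$ until $\partial Q$ is reached.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $Y$ be the random walk on a subgraph $\Gamma$ of $\Z^d$ that crosses each incident edge of $\Gamma$ at rate $1$. Then $\PR(\max_{t\le h}\|Y_t-Y_0\|>h^{2/3})\to0$ as $h\to\infty$, uniformly in $\Gamma$ and $Y_0$.
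\end{lemma}
\begin{proof}
The Varopoulos--Carne bound~\cite{Carne,Varopoulos} states that a Markov chain $Z$ on a countable set with a symmetric transition matrix satisfies $\PR_x(Z_n=y)\le2\exp(-\rho(x,y)^2/(2n))$, where $\rho(x,y)$ is the least number of steps in which it can go from $x$ to $y$.

Write $Y_t=Z_{N_t}$, where $N$ is a Poisson process of rate $2d$, and at each step $Z$ picks one of the $2d$ incident lattice edges uniformly and crosses it if it belongs to $\Gamma$. This chain is symmetric, and $\rho(x,y)\geq\|x-y\|$. A union bound over $n\le4dh$ and over the position of $Z_n$ shows that the probability in question is at most
\[
\PR(N_h>4dh)+8dh\,(8dh+1)^d\exp\left(-h^{1/3}/(8d)\right).\qedhere
\]
\end{proof}

\section{Encapsulation of a single hole}\label{sec:hole}

In this section we consider the seedless process with one tagged hole, whose position at time $t$ is $X_t$. The tag follows the exchanges in (R1), including exchanges between two holes.

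\begin{proposition}\label{pro:slow}
For every $\delta>0$ there are $c,C>0$, depending only on $\delta$ and $d$, such that for every initial configuration and every $T>0$,
$$
\PR\Big(\max_{t\le T}\|X_t-X_0\|\geq\delta T\Big)\le Ce^{-cT}.
$$
\end{proposition}

Call the hole \emph{encapsulated} if all its neighbors belong to the aggregate. It then never moves again. For a positive integer $h$, let $\xi=\max_{t\le h}\|X_t-X_0\|$. Let $J$ count the rings during $[0,h]$ of edges incident to the current position of the hole. Then $\xi\le J$, and $J$ is Poisson with mean $2dh$. We deduce the proposition from the following alternative.

\begin{lemma}\label{lem:alt}
For every $\delta>0$ there are a positive integer $h$ and $q\in(0,1)$ such that, for every initial configuration,
$$
\PR(\text{the hole is encapsulated at time }h)\geq q\qquad\text{or}\qquad\E\xi\le\delta h/4.
$$
\end{lemma}
\begin{proof}
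Let $Q=B(X_0,2h^2)$, and let $V$ be the component of $X_0$ in $Q\setminus\A_0$.

\emph{Case 1: $Q$ meets $\A_0$, and $V$ has at least $3^d$ blank vertices.}
Some $z\in V$ has a neighbor in $\A_0$. Let $W$ be the component of $z$ in $B(z,1)\setminus\A_0$. The set $V\cup W$ is connected and disjoint from $\A_0$, so exchanges along its edges generate all permutations of its contents. Hence some finite sequence of rings brings the tagged hole to $z$ and makes every vertex of $W\setminus\{z\}$ blank.

Since $d\geq2$, the set $B(z,1)\setminus\{z\}$ is connected, and it meets $\A_0$. A path in this set that starts in $W$ remains in $W$ until it hits $\A_0$. So further rings can add the vertices of $W\setminus\{z\}$ to the aggregate one at a time. Every neighbor of $z$ lies in $W\cup\A_0$, so this encapsulates the hole.

With positive probability, the edges that meet $B(X_0,2h^2+1)$ ring during $[0,h]$ exactly in the sequence just described. Up to translation there are only finitely many configurations in this cube, so the probability is at least some $q=q(h,d)\in(0,1)$.

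\emph{Case 2: $Q$ misses $\A_0$, or $V$ has fewer than $3^d$ blank vertices.}
Let $X'$ be the tagged hole of the seedless process in $Q$. An edge inside $Q$ with exactly one endpoint in $V$ has its other endpoint in $\A_0$, so in this process nothing enters or leaves $V$. Consequently fewer than $3^d$ vertices of $V$ ever join the aggregate. The times at which they do so cut $[0,h]$ into at most $3^d$ intervals. Each interval begins at a stopping time, and during it $X'$ follows a walk as in Lemma~\ref{lem:walk}, on the part of $V$ that is then outside the aggregate. Thus $X'$ stays in $B(X_0,3^dh^{2/3})$ up to time $h$ with probability $1-o(1)$. Here and below, $o(\cdot)$ refers to $h\to\infty$ and is uniform in the configuration.

By Lemma~\ref{lem:local} and~\eqref{eq:chain}, for $h\geq15d$ the processes in $Q$ and in $\Z^d$ agree on $B(X_0,h^2)$ up to time $h$, except with probability at most $(2h^2+1)^de^{-h^2}$. Hence $\PR(\xi>3^dh^{2/3})=o(1)$, and the Cauchy--Schwarz inequality gives
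$$
\E\xi\le3^dh^{2/3}+o(1)\,(\E J^2)^{1/2}=o(h).
$$
It remains to fix $h$ so large that this is at most $\delta h/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:slow}]
Take $h,q$ from Lemma~\ref{lem:alt}. Choose $\theta\in(0,1)$ so small that $\E e^{\theta J}\le1+q$ and $\theta\,\E[J^2e^J]\le\delta h/4$. For every initial configuration,
$$
\E\left[e^{\theta\xi};\ \text{the hole is not encapsulated at time }h\right]\le\beta:=e^{\theta\delta h/2}.
$$
Indeed, under the first alternative of the lemma the left side is at most $\E e^{\theta J}-q\le1$. Under the second it is at most $1+\theta\,\E\xi+\theta^2\E[J^2e^J]\le1+\theta\delta h/2$.

Let $u_n$ be the supremum of $\E\exp(\theta\max_{t\le nh}\|X_t-X_0\|)$ over initial configurations. An encapsulated hole does not move, so the Markov property at time $h$ gives $u_{n+1}\le\E e^{\theta J}+\beta u_n\le2+\beta u_n$. As $u_0=1$ and $\beta>1$, we get $u_n\le C'\beta^n$ for some $C'=C'(\delta,d)$. Markov's inequality with $n=\lceil T/h\rceil$ bounds the probability in the proposition by $C'\beta e^{-\theta\delta T/2}$.
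\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof overview}

A vertex will be called bad if the process arrives there quickly and yet the aggregate fails to spread from it. In Section~\ref{sec:bad} we use Proposition~\ref{pro:slow} to show that bad vertices are rare. In Section~\ref{sec:multiscale} we cover them by sparse boxes, and from then on the argument is deterministic. In Section~\ref{sec:distance} we define a distance $D$ for which it is cheaper to travel around a box than to leave it from the middle. This keeps the minimizer of $\sigma(\cdot)+3d\,D(\cdot,w)$ off the bad vertices, and the theorem follows in Section~\ref{sec:completing}.

Throughout, $L\geq5000$ is an integer, assumed large in terms of $d$.

\subsection{Probability of bad vertices}\label{sec:bad}

\begin{definition}
A vertex $x$ is \emph{exposed} if $\sigma(x)<\infty$ and
$$
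\sigma(y)\geq\sigma(x)-60d\,\|x-y\|\qquad\text{for all }y\in\Z^d.
$$
It is \emph{bad} if it is exposed and $B(x,L)\not\subset\A_{\sigma(x)+2dL}$.
\end{definition}

\begin{proposition}\label{pro:bad}
There is $c=c(d)>0$ such that, for all large $L$, all $p$, and all vertices $x_1,\dots,x_n$ at mutual distances greater than $2L^2$,
$$
\PR(x_1,\dots,x_n\text{ are all bad})\le\left(e^{-cL}+(2L^2+1)^dp\right)^n.
$$
\end{proposition}
\begin{proof}
We first consider a single vertex $x$. Put
$$
\Lambda=B(x,L^2),\qquad T=122dL,\qquad s=\min_{y\in B(x,2L)}\sigma(y).
$$
When $s<\infty$, let $\zeta$ be the configuration in $\Lambda$ at time $s$. It has no hole in $B(x,2L-1)$, because by~\eqref{eq:path} the vertex of such a hole would have a neighbor $y\in B(x,2L)$ with $\sigma(y)<s$. For each $y\in B(x,L)$ fix a shortest path $\gamma_y$ from $x$ to $y$. It lies in $B(x,L)$ and has at most $dL$ edges.

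For a deterministic configuration $\eta$ in $\Lambda$ with no hole in $B(x,2L-1)$, let $H(\eta)$ be the event that at least one of the following occurs.
\begin{enumerate}[label=(\roman*)]
\item A $T$-chain inside $\Lambda$ leads from $\partial\Lambda$ to $B(x,L)$.
\item In the seedless process in $\Lambda$ started from $\eta$, a hole visits $B(x,L)$ by time $T$.
\item For some $y\in B(x,L)$ and $t\in[0,120dL]$, the edges of $\gamma_y$ do not ring in order during $(t,t+2dL]$.
\end{enumerate}
This event depends only on the clocks inside $\Lambda$. By~\eqref{eq:chain}, (i) has probability at most $(2L+1)^de^{-(L^2-L)}$. If (ii) occurs and (i) does not, then by Lemma~\ref{lem:local} a hole also visits $B(x,L)$ in the seedless process in $\Z^d$ started from $\eta$, with blanks outside $\Lambda$. One of at most $|\Lambda|$ holes has then moved a distance $L$ by time $T$. By Proposition~\ref{pro:slow} with $\delta=1/(122d)$, this has probability exponentially small in $L$. Finally, rounding $t$ up to an integer shows that (iii) has probability at most $(120dL+1)(2L+1)^d\,\PR(\mathrm{Poisson}(2dL-1)<dL)$. Altogether, for large $L$,
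\begin{equation}\label{eq:H}
\PR(H(\eta))\le e^{-cL}\qquad\text{uniformly in }\eta.
\end{equation}

Let $E$ be the event that $s<\infty$ and the clocks inside $\Lambda$, with time counted from $s$, belong to $H(\zeta)$. We claim that
\begin{equation}\label{eq:implies}
\text{if $x$ is bad, then $\Lambda$ contains a seed or $E$ occurs.}
\end{equation}
Suppose that $x$ is exposed, $\Lambda$ has no seed and $E$ does not occur. Since $x$ is exposed, $s\le\sigma(x)\le s+120dL$. Since (i) and (ii) fail, Lemma~\ref{lem:local} shows that $B(x,L)$ contains no hole during $[s,s+T]$. In particular $x\in\A_{\sigma(x)}$. Since (iii) fails, the aggregate covers every $\gamma_y$ by time $\sigma(x)+2dL\le s+T$. So $x$ is not bad, which proves~\eqref{eq:implies}.

Now define $\Lambda_i,s_i,E_i$ as above for each $x_i$. The cubes $\Lambda_i$ are disjoint. Let $\cF_t$ be generated by all the coins and by the clocks up to time $t$. Each $s_i$ is a stopping time, and $\PR(E_i\mid\cF_{s_i})\le e^{-cL}$ by~\eqref{eq:H} and the strong Markov property. Put $Z_i=\one_{E_i}-\PR(E_i\mid\cF_{s_i})$, which vanishes when $s_i=\infty$. Then
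\begin{equation}\label{eq:orth}
\E\Big[\prod_{i\in I}Z_i\ \Big|\ \cF_0\Big]=0\qquad\text{for every nonempty }I\subset\{1,\dots,n\}.
\end{equation}
To see this, fix $j\in I$ and consider the event that $s_j<\infty$ and $j$ is the least index attaining $\max_{i\in I}s_i$. This event belongs to $\cF_{s_j}$. On it, the $Z_i$ with $i\in I\setminus\{j\}$ are determined by $\cF_{s_j}$ and the later rings of the edges not inside $\Lambda_j$. Given this information, the clocks inside $\Lambda_j$ after time $s_j$ are still independent Poisson clocks, so $Z_j$ has conditional mean zero. Summing over $j$ gives~\eqref{eq:orth}.

Let $\chi_i$ be the indicator that $\Lambda_i$ contains a seed. By~\eqref{eq:implies}, $\one\{x_i\text{ is bad}\}\le\chi_i+e^{-cL}+Z_i$. Multiply these inequalities, expand the product and use~\eqref{eq:orth} to obtain
$$
\PR(x_1,\dots,x_n\text{ are all bad}\mid\cF_0)\le\prod_{i=1}^n\left(\chi_i+e^{-cL}\right).
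$$
The $\chi_i$ are independent with mean at most $(2L^2+1)^dp$, and the proposition follows.
\end{proof}

\subsection{Multi-scale setup}\label{sec:multiscale}

For $k\geq0$ let $r_k=L^{k^2+3}$, so that $\sum_kr_k/r_{k+1}\le2/L$. Let $\cC_0$ be the set of bad vertices, and define
$$
\cC_{k+1}=\{x\in\cC_k\colon r_k<\|x-y\|\le r_{k+1}/4\text{ for some }y\in\cC_k\}.
$$
Let $G$ be the event that $\cC_k\cap B(0,3r_{k+1})=\emptyset$ for all $k\geq0$.

\begin{lemma}\label{lem:G}
If $L$ is large and $p\le L^{-17d}$, then $\PR(G)\geq1-2/L$.
\end{lemma}
\begin{proof}
Define deterministic families of sets as follows. Let $\cS_0(x)=\{\{x\}\}$, and let $\cS_{k+1}(x)$ consist of all $S\cup S'$ with $S\in\cS_k(x)$, $S'\in\cS_k(y)$ and $r_k<\|x-y\|\le r_{k+1}/4$. If $x\in\cC_k$, then some member of $\cS_k(x)$ consists of bad vertices. By induction, every member of $\cS_k(x)$ lies in $B(x,r_k/3)$ and has $2^k$ vertices, at mutual distances greater than $r_0/3>2L^2$.

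The number $M_k=|\cS_k(x)|$ satisfies $M_0=1$ and $M_{k+1}\le r_{k+1}^dM_k^2$. Since $\sum_{j\geq1}(j^2+3)2^{-j}=9$, this gives $M_k\le L^{9d2^k}$. Also $|B(0,3r_{k+1})|\le(Lr_{k+1})^d\le L^{5d2^k}$. For large $L$ we have $e^{-cL}+(2L^2+1)^dp\le L^{-14d-1}$, so Proposition~\ref{pro:bad} yields
\[
\PR(G^{\mathrm c})\le\sum_{k\geq0}\left(L^{5d}\,L^{9d}\,L^{-14d-1}\right)^{2^k}\le2/L.\qedhere
\]
\end{proof}

From now on assume that $G$ occurs. For each $k$, choose a maximal subset of $\cC_k\setminus\cC_{k+1}$ whose vertices are at mutual distances greater than $r_k$. For each chosen vertex $z$, call $B(z,2r_k)$ a \emph{$k$-box} and $B(z,r_k)$ its \emph{core}. The boxes have three properties.
\begin{enumerate}[label=(B\arabic*)]
\item Distinct $k$-boxes are at distance greater than $r_{k+1}/5$.
\item Every bad vertex lies in the core of some box.
\item No $k$-box meets $B(0,2r_{k+1})$.
\end{enumerate}
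For (B1), the centers are more than $r_{k+1}/4$ apart, as otherwise they would belong to $\cC_{k+1}$. For (B2), the event $G$ implies $\bigcap_k\cC_k=\emptyset$. So each bad vertex lies in some $\cC_k\setminus\cC_{k+1}$, and by maximality it is within distance $r_k$ of a chosen vertex. Property (B3) is immediate from $G$.

\subsection{A weighted distance}\label{sec:distance}

A \emph{$*$-path} with $n$ steps is a sequence $y_0,\dots,y_n$ with $\|y_i-y_{i-1}\|=1$. Its $i$th step \emph{lands} at $y_i$. It is \emph{straight} if $n=\|y_n-y_0\|$. Any two vertices of a cube, or of a face of a cube, are joined by a straight $*$-path within that cube or face. Let $U_k$ be the union of all $j$-boxes with $j<k$.

\begin{lemma}\label{lem:sparse}
Let $k\geq0$ and $m=\|u-v\|$. On every $*$-path from $u$ to $v$, at least $m-(m+r_k)/100$ steps land outside $U_k$.
\end{lemma}
\begin{proof}
Among the $*$-paths from $u$ to $v$ with the fewest steps landing outside $U_k$, take a shortest one, and let $n\geq m$ be its number of steps. Let $j<k$. The $*$-path visits any given $j$-box at most $4r_j+1\le5r_j$ times. Otherwise we could shorten it by joining its first and last visits by a straight $*$-path within the box. By (B1), it meets at most $1+5n/r_{j+1}\le5(n+r_k)/r_{j+1}$ of the $j$-boxes. So the number of its steps landing in $U_k$ is at most
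$$
25(n+r_k)\sum_{j<k}\frac{r_j}{r_{j+1}}\le\frac{n+r_k}{100}.
$$
This leaves at least $n-(n+r_k)/100\geq m-(m+r_k)/100$ other steps.
\end{proof}

A step costs $1$ if the vertex at which it lands lies on the boundary of the smallest box containing that vertex. Every other step, including one that lands in no box, costs $20$. Let $D(u,v)$ be the least total cost of a $*$-path from $u$ to $v$. This function need not be symmetric, but it satisfies the triangle inequality and
\begin{equation}\label{eq:D}
\|u-v\|\le D(u,v)\le20\|u-v\|.
\end{equation}

\begin{lemma}\label{lem:around}
Let $x$ be in the core of a $k$-box $Q$, and let $u,v\in\partial Q$. Then $D(v,u)\le15r_k<D(x,u)$.
\end{lemma}
\begin{proof}
A step that lands in $Q\setminus U_k$ costs $1$ if it lands on $\partial Q$, and $20$ otherwise.

Since $d\geq2$, two faces of $Q$ either meet or both meet a third. So $v$ is joined to $u$ by at most three straight $*$-paths in $\partial Q$, each with at most $4r_k$ steps. By Lemma~\ref{lem:sparse}, at most $r_k/20$ steps of each land in $U_k$. Each therefore costs at most $5r_k$.

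Now take any $*$-path from $x$ to $u$, and stop it when it first reaches $\partial Q$. Its endpoints are then at distance at least $r_k$, so by Lemma~\ref{lem:sparse} at least $0.98r_k$ of its steps land outside $U_k$. All but at most one of these cost $20$, and $20(0.98r_k-1)>15r_k$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sec:completing}

\begin{lemma}\label{lem:reach}
On $G$, every vertex $w$ that lies in no box belongs to the aggregate at time $60d\|w\|+2dL$.
\end{lemma}
\begin{proof}
Define
$$
\Phi(y)=\sigma(y)+3d\,D(y,w).
$$
By~\eqref{eq:D}, $\Phi(0)\le60d\|w\|$ and $\Phi(y)\to\infty$ as $\|y\|\to\infty$. So $\Phi$ attains its minimum at some vertex $x$, and $\sigma(x)\le60d\|w\|$. Fix a $*$-path $\pi$ of least cost from $x$ to $w$.

\emph{The vertex $x$ is exposed.} For every $y$, minimality and the triangle inequality give
$$
\sigma(x)\le\sigma(y)+3d\,D(y,x)\le\sigma(y)+60d\|x-y\|.
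$$

\emph{The vertex $x$ is not bad.} Otherwise, by (B2), it lies in the core of a box $Q$. Since $w\notin Q$, the $*$-path $\pi$ passes through some $u\in\partial Q$. Since $0\notin Q$ by (B3), the path in~\eqref{eq:path} passes through some $v\in\partial Q$ with $\sigma(v)\le\sigma(x)$. By Lemma~\ref{lem:around},
$$
D(v,w)\le D(v,u)+D(u,w)<D(x,u)+D(u,w)=D(x,w).
$$
Hence $\Phi(v)<\Phi(x)$, a contradiction.

It follows that $B(x,L)\subset\A_{\sigma(x)+2dL}$, and it remains to see that $w\in B(x,L)$. If not, $\pi$ passes through some $y\in\partial B(x,L)$, and
$$
\Phi(y)\le\sigma(x)+2dL+3d\left(D(x,w)-L\right)<\Phi(x),
$$
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L>2/\epsilon$ large enough for Lemma~\ref{lem:G}, and set $\mu_0=1-L^{-17d}$. For $\mu>\mu_0$ we have $\PR(G)>1-\epsilon$. Assume that $G$ occurs.

Let $n\geq r_0$ be an integer, and take $k$ with $r_k\le n<r_{k+1}$. Consider any path from $B(0,n)$ to infinity, stopped when it first reaches $\partial B(0,2n)$. Its endpoints are at distance at least $r_k$, so by Lemma~\ref{lem:sparse} it contains a vertex $w\notin U_k$. By (B3), no $j$-box with $j\geq k$ meets $B(0,2n)$, so $w$ lies in no box. By Lemma~\ref{lem:reach}, $w$ belongs to the aggregate at time $120dn+2dL\le121dn$. Thus every path from $B(0,n)$ to infinity meets $\A_{121dn}$, which means that
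$$
B(0,n)\subset\bar\A_{121dn}\qquad\text{for all integers }n\geq r_0.
$$
For $x\neq0$, taking $n=r_0\|x\|$ shows that $x\in\bar\A_t$ whenever $t\geq121dr_0\|x\|$. The origin belongs to $\bar\A_t$ at all times. So the theorem holds with $c_1=1/(121dr_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carne}
T.K. Carne.
\newblock A transmutation formula for Markov chains.
\newblock {\em Bull. Sci. Math. (2)}, 109:399--405, 1985.

\bibitem{DS}
D.~Dauvergne and A.~Sly.
\newblock Spread of infections in a heterogeneous moving population.
\newblock arXiv:2105.11947, 2021.

\bibitem{DRS}
B.~Durand, A.~Romashchenko, and A.~Shen.
\newblock Fixed-point tile sets and their applications.
\newblock {\em J. Comput. System Sci.}, 78:731--764, 2012.

\bibitem{Ekeland}
I.~Ekeland.
\newblock On the variational principle.
\newblock {\em J. Math. Anal. Appl.}, 47:324--353, 1974.

\bibitem{ENS}
D.~Elboim, D.~Nam, and A.~Sly.
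\newblock The critical one-dimensional multi-particle DLA.
\newblock arXiv:2009.02761, 2020.

\bibitem{FS}
T.~Finn and A.~Stauffer.
\newblock Non-equilibrium multi-scale analysis and coexistence in competing first passage percolation.
\newblock {\em J. Eur. Math. Soc.}, 26(4):1313--1363, 2024.

\bibitem{Gacs}
P.~G\'acs.
\newblock Reliable computation with cellular automata.
\newblock {\em J. Comput. System Sci.}, 32:15--78, 1986.

\bibitem{KS}
H.~Kesten and V.~Sidoravicius.
\newblock A problem in one-dimensional diffusion-limited aggregation (DLA) and positive recurrence of Markov chains.
\newblock {\em Ann. Probab.}, 36(5):1838--1879, 2008.

\bibitem{RM}
H.~Rosenstock and C.~Marquardt.
\newblock Cluster formation in two-dimensional random walks: application to photolysis of silver halides.
\newblock {\em Phys. Rev. B}, 22(12):5797--5809, 1980.

\bibitem{SS}
V.~Sidoravicius and A.~Stauffer.
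\newblock Multi-particle diffusion limited aggregation.
\newblock {\em Invent. Math.}, 218:491--571, 2019. arXiv:1603.03218.

\bibitem{Sly}
A.~Sly.
\newblock On one-dimensional multi-particle diffusion limited aggregation.
\newblock In {\em In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}. Birkh\"auser. arXiv:1609.08107.

\bibitem{Varopoulos}
N.Th. Varopoulos.
\newblock Long range estimates for Markov chains.
\newblock {\em Bull. Sci. Math. (2)}, 109:225--252, 1985.

\bibitem{Voss}
R.~Voss.
\newblock Multiparticle fractal aggregation.
\newblock {\em J. Stat. Phys.}, 36(5/6):861--872, 1984.

\end{thebibliography}

\end{document}
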